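\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Hom}[1]{\textup{\textsc{Hom}(}$#1$\textup{)}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohs}{\mathcal{O}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OR}{Okrasa and Rz\k{a}\.zewski}
\setlist{itemsep=1pt,topsep=3pt}

\title{Graph homomorphisms on bounded-treewidth graphs:\\ beyond projective cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problem \Hom{H} asks if an input graph has a homomorphism to $H$. Given a tree decomposition of width $t$, dynamic programming solves it in time $|V(H)|^t\cdot n^{\Oh(1)}$. \OR{} showed that the base $|V(H)|$ is conditionally optimal when $H$ is a projective core. For all other targets they identified the optimal base under two conjectures from algebraic graph theory, which go back to questions of Larose and Tardif and of Larose.

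We prove the converse of their first result: whenever $H$ is not a projective core, \Hom{H} can be solved in time $(|V(H)|-1)^t\cdot n^{\Oh(1)}$. Under the Primal Pathwidth SETH, this determines exactly the targets for which the standard algorithm is optimal.

We also disprove both conjectures, and the classification derived from them. That classification assigns the base $|V(H)|$ to every connected indecomposable core $H$. For every large $k$ we construct infinitely many such cores for which the base $k$ suffices, with a matching lower bound. Finally, we show that every sufficiently large optimal base of a directed target is also the optimal base of an undirected one.
\end{abstract}

\section{Introduction}

Dynamic programming solves $k$-\textsc{Coloring} in time $\Ohs(k^t)$ when the input comes with a tree decomposition of width $t$. Here $\Ohs(\cdot)$ hides factors polynomial in the size of the input. Lokshtanov, Marx, and Saurabh~\cite{LMS} proved that the base $k$ cannot be lowered unless the Strong Exponential Time Hypothesis (SETH) fails, and optimal bases have since been found for many other problems.

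Recent preprints report refutations of the Exponential Time Hypothesis, and hence of the SETH; see the discussion in~\cite{GMOPRZ}. We therefore use the weaker \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lampis}. It states that for no $\varepsilon>0$ can 3-\textsc{Sat} be solved in time $\Ohs((2-\varepsilon)^t)$, given a path decomposition of width $t$ of the primal graph. It enters only through the next theorem. Our algorithms and counterexamples do not depend on any hypothesis.

\begin{theorem}[Lampis~\cite{Lampis}]\label{thm:lampis}
Let $k\geq 3$ and $\varepsilon>0$. Unless the pw-SETH fails, $k$-\textsc{Coloring} cannot be solved in time $\Ohs((k-\varepsilon)^t)$, given a path decomposition of width $t$.
\end{theorem}

\paragraph{Homomorphisms}
A $k$-coloring is a homomorphism to the clique $K_k$. For a fixed graph $H$, let \Hom{H} be the problem of deciding if an input graph $G$ has a homomorphism to $H$. It is NP-complete for every loopless non-bipartite $H$~\cite{HN}. Throughout, $t$ is the width of a tree decomposition supplied with $G$, and $|H|$ is the number of vertices of $H$. We define the \emph{optimal base} of $H$ as
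\[
\gamma(H):=\inf\{\alpha\geq 1 \mid \text{\Hom{H} can be solved in time } \Ohs(\alpha^t)\}.
\]
The standard algorithm gives $\gamma(H)\leq |H|$. \OR{}~\cite{OR} proved that this is tight for \emph{projective cores}, a class that contains almost all graphs. (Definitions are in Section~\ref{sec:prelim}.) They state their bounds under the SETH. Their reductions start from $k$-\textsc{Coloring} and add only a constant to the pathwidth, so by Theorem~\ref{thm:lampis} the pw-SETH suffices.

\begin{theorem}[Okrasa, Rz\k{a}\.zewski~\cite{OR}]\label{thm:or-proj}
Assuming the pw-SETH, every projective core $H$ with at least three vertices satisfies $\gamma(H)=|H|$.
\end{theorem}

The only non-projective connected cores known to them were direct products, for which one can treat each factor separately. To cover all targets they proposed two conjectures. The first is the case of cores in a problem of Larose and Tardif~\cite[Problem~2]{LT}. The second is a weak form of Larose's question whether projective graphs are strongly projective~\cite{L1,L2}.

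\begin{conjecture}[\cite{OR}]\label{con:one}
All indecomposable connected non-trivial cores are projective.
\end{conjecture}

\begin{conjecture}[\cite{OR}]\label{con:two}
All non-trivial projective cores are truly projective.
\end{conjecture}

\begin{theorem}[Okrasa, Rz\k{a}\.zewski~\cite{OR}]\label{thm:or-all}
Assume Conjectures~\ref{con:one} and~\ref{con:two} and the pw-SETH. If a connected non-trivial core $H$ is the product of indecomposable graphs $H_1,\dots,H_m$, then $\gamma(H)=\max_i|H_i|$.
\end{theorem}

Baril, Couceiro, and Lagerkvist~\cite{BCL} verified Conjecture~\ref{con:one} for graphs with at most seven vertices. The classification for clique-width by Ganian et al.~\cite{GHKOS} relies on such conjectures as well. Classifications that need no algebraic conjecture are known when the vertices have lists: for list homomorphisms~\cite{OPR}, and very recently for conservative finite-valued constraint satisfaction problems~\cite{GMOPRZ}.

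\paragraph{Our contribution}
First we show that Theorem~\ref{thm:or-proj} describes \emph{all} targets for which the standard algorithm is optimal. Part (b) below is Theorem~\ref{thm:or-proj}, and part (a) is new.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a fixed graph on $k\geq 3$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is not a projective core, then \Hom{H} can be solved in time $\Ohs((k-1)^t)$.
\item If $H$ is a projective core, then \Hom{H} cannot be solved in time $\Ohs((k-\varepsilon)^t)$ for any $\varepsilon>0$, unless the pw-SETH fails.
\end{enumerate}
\end{theorem}

A non-projective core carries a binary operation with which homomorphisms can be multiplied. The product of a known homomorphism and an unknown one avoids a known color at every vertex, so we can search for it in time $\Ohs((k-1)^t)$. We insert the edges of $G$ one by one. A constant number of such searches either repairs the current homomorphism or finds a color that some vertex can never receive.

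If Conjecture~\ref{con:one} were true, Theorem~\ref{thm:dichotomy}~(a) would follow by factoring $H$. But the conjecture is false, and so is the formula in Theorem~\ref{thm:or-all}. The formula predicts $\gamma(H)=|H|$ for indecomposable $H$, whereas $\gamma(H)$ can stay bounded as $|H|$ grows.

\begin{theorem}\label{thm:bounded}
For every sufficiently large $k$ there are infinitely many connected cores $H$ that are indecomposable and not projective, and have the following properties.
\begin{enumerate}[label=(\alph*)]
\item \Hom{H} can be solved in time $\Ohs(k^t)$.
\item \Hom{H} cannot be solved in time $\Ohs((k-\varepsilon)^t)$ for any $\varepsilon>0$, unless the pw-SETH fails.
\end{enumerate}
\end{theorem}

Each of these graphs maps to a rigid graph $B$ on $k$ vertices. It contains a copy of $B^2$ with the diagonal removed, and this lets us move any $H$-coloring so that it lies over any prescribed $B$-coloring. An algorithm may thus commit to a $B$-coloring first, as it would for a product $B\times R$. A variant of the construction refutes the second conjecture and answers Larose's question in the negative.

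\begin{theorem}\label{thm:truly}
There is a non-trivial projective core that is not truly projective, and hence not strongly projective.
\end{theorem}

We do not obtain a formula for $\gamma(H)$ valid for all $H$. Our last result shows that such a formula would have to cover directed targets too. For a digraph $D$, define $\gamma(D)$ as above, using tree decompositions of the underlying graph of the input.

\begin{theorem}\label{thm:universal}
For every sufficiently large $k$ and every loopless digraph $D$ with at least one arc, there is a connected core $H_D$, indecomposable and not projective, such that
\[
\max\{\gamma(K_k),\gamma(D)\}\leq\gamma(H_D)\leq\max\{k,\gamma(D)\}.
\]
In particular, $\gamma(H_D)=\max\{k,\gamma(D)\}$ under the pw-SETH.
\end{theorem}

Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:algo}, and Theorems~\ref{thm:bounded}--\ref{thm:universal} in Section~\ref{sec:counter}. In Section~\ref{sec:conclusion} we disprove the remaining conjecture of~\cite{OR}, on products of cores.

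\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and may have loops; $K_1^*$ is a single vertex with a loop. We write $x\sim y$ if $x$ and $y$ are adjacent, and $N(x)$ for the set of neighbors of $x$. A graph is \emph{square-free} if it has no $4$-cycle. In a loopless square-free graph, two distinct vertices have at most one common neighbor.

We use two standard facts about decompositions~\cite{book}. First, suppose that each vertex of $G$ has a list of at most $q$ vertices of a fixed target. Then in time $\Ohs(q^t)$ we can find a homomorphism that respects the lists, or learn that none exists. We call this a \emph{search with lists of size $q$}. Second, suppose that we add gadgets of bounded size to $G$, each meeting the rest of the graph only in one vertex of $G$ or in the two ends of an edge of $G$. Then a tree or path decomposition of $G$ extends to one of the new graph, of width $t+\Oh(1)$.

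\subsection{Homomorphisms and cores}

A \emph{homomorphism} $\varphi\colon G\to H$ maps vertices to vertices and edges to edges; for digraphs it maps arcs to arcs. We write $G\to H$ if one exists. Two graphs are \emph{incomparable} if neither has a homomorphism to the other. A graph is a \emph{core} if all its endomorphisms are bijective.

Every graph $H$ has an induced subgraph $H'$ that is a core, together with a \emph{retraction} $r\colon H\to H'$, that is, a homomorphism fixing $H'$ pointwise. The problems \Hom{H} and \Hom{H'} are the same. A core is \emph{non-trivial} if it has at least three vertices; it is then loopless and non-bipartite. In a core, $N(x)\subseteq N(y)$ implies $x=y$.

\subsection{Products and projectivity}

The \emph{direct product} $H_1\times H_2$ has vertex set $V(H_1)\times V(H_2)$, and two pairs are adjacent when they are adjacent in both coordinates. We write $H^s$ for the $s$-th power and $\pi_i$ for the $i$-th projection. A product of connected non-bipartite graphs is connected and non-bipartite. A graph $H$ is \emph{indecomposable} if in every factorization $H\simeq H_1\times H_2$ one factor is $K_1^*$.

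A homomorphism $f\colon H^s\to H$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$. The graph $H$ is \emph{projective} if for all $s\geq2$ every such $f$ is a projection.

\begin{theorem}[Larose, Tardif~\cite{LT}]\label{thm:binary}
If a connected graph $H$ with at least three vertices is not projective, then some idempotent homomorphism $H^2\to H$ is not a projection.
\end{theorem}

Let $|H|\geq3$. Consider, for a graph $W$, the following property: for all $s\geq 2$, every homomorphism $f\colon H^s\times W\to H$ with $f(x,\dots,x,w)=x$ for all $x,w$ is one of $\pi_1,\dots,\pi_s$. The graph $H$ is \emph{strongly projective} if this holds for all connected $W$ with at least two vertices. It is \emph{truly projective} if this holds for all connected cores $W$ incomparable with $H$.

\begin{theorem}[Larose~\cite{L1}, as stated in~\cite{OR}]\label{thm:squarefree}
Every connected non-bipartite square-free core is strongly projective.
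\end{theorem}

\section{A faster algorithm for non-projective cores}\label{sec:algo}

In this section we prove Theorem~\ref{thm:dichotomy}~(a). If $H$ is not a core, we run the standard algorithm for its core. If $H$ is disconnected, we test each component of $G$ against each component of $H$. In both cases the targets have at most $k-1$ vertices.

So let $H$ be a connected non-projective core on $k\geq 3$ vertices, and put $A:=V(H)$. We may assume that $G$ is loopless. By Theorem~\ref{thm:binary} there is an idempotent homomorphism $H^2\to H$ that is not a projection; we write it as $(x,y)\mapsto x*y$. If $\varphi$ and $\psi$ are homomorphisms from some graph to $H$, then so is their pointwise product $\varphi*\psi$.

Shrinking domains by multiplying with a solution is an idea from Mar\'oti's work on constraint satisfaction~\cite{Maroti}. Keeping a small set of solutions while constraints are added is familiar from the algorithm of Bulatov and Dalmau~\cite{BD}. The first lemma, a variant of a standard argument about graphs without dominated vertices, shows that the domains always shrink in our setting.

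\begin{lemma}\label{lem:small}
For every $a\in A$, the sets $A*a$ and $a*A$ have at most $k-1$ elements.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that no map $\rho_a\colon x\mapsto x*a$ is bijective. Note that $a\sim b$ and $x\sim x'$ imply $\rho_a(x)\sim\rho_b(x')$.

Suppose that $\rho_a$ is bijective. Then $\rho_a^m=\id$ for $m:=k!$. Let $b,b'$ be neighbors of $a$, possibly equal. Whenever $x\sim x'$, we have
\[
x=\rho_a^m(x)\sim\rho_{b'}\rho_b^{m-1}(x').
\]
Thus $N(x')\subseteq N(\rho_{b'}\rho_b^{m-1}(x'))$ for every $x'$. As $H$ is a core, $\rho_{b'}\rho_b^{m-1}=\id$. Hence $\rho_b$ is bijective and $\rho_{b'}=\rho_b$.

By connectivity all maps $\rho_b$ are bijective, and two of them coincide whenever their indices are joined by a walk of even length. Since $H$ is connected and non-bipartite, they all coincide. So $x*y=x*x=x$ for all $x,y$, a contradiction.
\end{proof}

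The second lemma holds for any binary operation on a finite set. Its proof uses maps with minimal image, as in tame congruence theory~\cite{HM}. Pairs are multiplied coordinatewise.

\begin{lemma}\label{lem:diagonal}
Let $J\subseteq A^2$ be non-empty. Suppose that $z*z'$, $z*(a,a)$, and $(a,a)*z$ belong to $J$ for all $z,z'\in J$ and $a\in A$. Then $J$ contains a pair of the form $(a,a)$.
\end{lemma}

\begin{proof}
Let $M$ be the set of maps $g\colon A\to A$ such that $(g(x),g(y))\in J$ for all $(x,y)\in J$. It contains the identity and is closed under composition. For $g,h\in M$ and $a\in A$ it also contains the pointwise products $g*h$, $g*a$, and $a*g$. We show that $M$ contains a constant map.

Choose $e\in M$ with an image $U$ of minimum size. Replacing $e$ by a power, we may assume that $e$ fixes $U$ pointwise. For $u\in U$ define $\lambda_u\colon U\to U$ by $\lambda_u(y):=e(u*y)$. The map $\lambda_u\circ e$ belongs to $M$, so by minimality $\lambda_u$ is a permutation of $U$.

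Fix $a\in U$ and let $g_j(x):=\lambda_{e(x)}^{\,j}(a)$ for $j\geq1$. Then $g_1=e\circ(e*a)$ and $g_{j+1}=e\circ(e*g_j)$, so every $g_j$ belongs to $M$. For $j=|U|!$ the map $g_j$ is constant.
\end{proof}

Together, the two lemmas allow us to insert a single edge.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of $G$, and suppose that a homomorphism $G-uv\to H$ is given. In time $\Ohs((k-1)^t)$ we can find either a homomorphism $G\to H$, or a color $a\in A$ such that no homomorphism $G\to H$ maps $v$ to $a$.
\end{lemma}

\begin{proof}
Obtain $G'$ from $G-uv$ by adding a new vertex $v'$ adjacent only to $u$. Adding the bag $\{u,v'\}$ gives a tree decomposition of $G'$ of width $t$. Homomorphisms $G\to H$ correspond to homomorphisms $\psi\colon G'\to H$ with $\psi(v)=\psi(v')$.

We maintain a set $J\subseteq A^2$. For every pair in $J$ we store a \emph{witness}, that is, a homomorphism $\psi\colon G'\to H$ such that $(\psi(v),\psi(v'))$ is this pair. The given homomorphism extends to $G'$, because $H$ has no isolated vertices. This provides the first pair.

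If $J$ contains a pair $(a,a)$, we return its witness. Otherwise one of the conditions of Lemma~\ref{lem:diagonal} fails. If $z*z'\notin J$ for some $z,z'\in J$, we add this pair, witnessed by the product of the two witnesses.

Next, suppose that $(x*a,x'*a)\notin J$, where $a\in A$ and $(x,x')\in J$ has witness $\psi$. We search for a homomorphism $G'\to H$ with the lists
\[
L(v)=\{x*a\},\qquad L(v')=\{x'*a\},\qquad L(w)=\psi(w)*A\quad\text{for } w\neq v,v'.
\]
By Lemma~\ref{lem:small} they have size at most $k-1$. If the search succeeds, we add the new pair to $J$. If it fails, we return $a$. This is correct: a homomorphism $\eta\colon G\to H$ with $\eta(v)=a$ extends to $G'$ by $\eta(v'):=a$, and then $\psi*\eta$ respects the lists.

The case $(a*x,a*x')\notin J$ is symmetric. Each step stops or enlarges $J$, so there are at most $k^2$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}~(a)]
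We maintain a set $Z\subseteq V(G)$, initially empty. For each $v\in Z$ we know a color $a_v$ that no homomorphism $G\to H$ assigns to $v$. The algorithm works in rounds.

A round starts with a search on $G[Z]$ with the lists $A\setminus\{a_v\}$. If it fails, then $G\not\to H$ and we reject. Otherwise we color the other vertices arbitrarily. This gives a homomorphism from the spanning subgraph of $G$ whose edges are those of $G[Z]$.

We then insert the missing edges one at a time. Each has an end $v\notin Z$, and we apply Lemma~\ref{lem:edge} to the enlarged subgraph and this end. (The homomorphisms found here need not respect the initial lists.) If all edges get inserted, we accept. Otherwise the lemma returns a color $a$ that $v$ cannot receive in a subgraph of $G$, and hence in $G$. We set $a_v:=a$, add $v$ to $Z$, and start a new round.

There are at most $|G|+1$ rounds, each taking time $\Ohs((k-1)^t)$.
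\end{proof}

\section{Counterexamples}\label{sec:counter}

All graphs in this section are built over one auxiliary graph, the \emph{skeleton}. We construct it in Section~\ref{sec:skeleton} and give the general construction in Section~\ref{sec:over}. Two special cases then yield our theorems.

\subsection{The skeleton}\label{sec:skeleton}

We need a square-free expander that stays rigid under a relaxed notion of homomorphism. The deletion method of Erd\H{o}s~\cite{Erdos} provides one.

\begin{lemma}\label{lem:skeleton}
For every sufficiently large $k$ there is a loopless square-free graph $B$ on $k$ vertices with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item For every $X\subseteq V(B\times K_2)$ with $|X|\leq k$, at least $100|X|$ edges of $B\times K_2$ leave $X$.
\item Let $X\subseteq V(B)$ with $|X|\geq k/10$, and let $\sigma\colon X\to V(B)$ have no fixed points. Then $B[X]$ has an edge $cc'$ with $\sigma(c)\not\sim\sigma(c')$, $\sigma(c)\not\sim c'$, and $c\not\sim\sigma(c')$.
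\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta:=\ln^2k$, and let $R$ be the random graph on $k$ vertices with edge probability $\Delta/k$. Call a cycle \emph{short} if its length is $3$ or $4$. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item All degrees are at most $2\Delta$, by the Chernoff bound.
\item There are at most $\sqrt{k}$ short cycles, as their expected number is $\Oh(\Delta^4)$.
\item The short cycles are pairwise disjoint, and in particular $R$ has no $K_4$. Indeed, two short cycles that meet form a subgraph with at most eight edges and more edges than vertices. The expected number of such subgraphs is $\Oh(\Delta^8/k)$.
\end{itemize}
Obtain $B$ by deleting one edge from each short cycle. The deleted edges form a matching.

\emph{Property \textup{(B1)}.}
Let $X=(X_1\times\{1\})\cup(X_2\times\{2\})$ have size $x$, where $1\leq x\leq k$. An edge $(c,1)(c',2)$ leaves $X$ if exactly one of $c\in X_1$ and $c'\in X_2$ holds. The number of such ordered pairs $(c,c')$ is $kx-2|X_1||X_2|\geq kx/2$, and at most $x$ of them have $c=c'$. So they give at least $kx/5$ unordered pairs of distinct vertices.

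By the Chernoff bound, the probability that fewer than $\Delta x/10$ of these pairs are edges of $R$ is at most $e^{-\Delta x/40}$. We have $\sum_{x\geq1}(2k)^xe^{-\Delta x/40}=o(1)$. So with probability $1-o(1)$, at least $\Delta x/10$ edges of $R\times K_2$ leave each such $X$. Deleting a matching from $R$ removes at most $x$ of them.

\emph{Property \textup{(B2)}.}
Let $m:=\lceil k/40\rceil$. Fix a set $Y$ of $m$ vertices and a map $\sigma\colon Y\to V(R)\setminus Y$. Call a pair $\{c,c'\}\subseteq Y$ \emph{free} if it satisfies, in $R$, the three non-adjacencies of (B2). This depends only on the edges of $R$ not contained in $Y$, so we expose these first.

Suppose that the exposed graph has no $K_4$ and has degrees at most $2\Delta$. The pairs with $\sigma(c)\sim\sigma(c')$ form a graph on $Y$ without $K_4$, so by Tur\'an's theorem there are at most $m^2/3$ of them. At most $2\Delta m$ pairs satisfy $\sigma(c)\sim c'$ or $c\sim\sigma(c')$. Hence at least $m^2/7$ pairs are free. The probability that none of them is an edge is at most $e^{-\Delta m^2/(7k)}=e^{-\Omega(k\ln^2k)}$. There are at most $(k+1)^k$ choices of $(Y,\sigma)$. So with probability $1-o(1)$, every choice has a free pair that is an edge of $R$.

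Now let $X$ and $\sigma$ be as in (B2), and discard from $X$ the vertices on short cycles. The graph with edges $c\,\sigma(c)$ is $2$-degenerate and thus $3$-colorable. So the rest of $X$ contains a set $Y$ of size $m$ with $\sigma(Y)\cap Y=\emptyset$. Some free pair in $Y$ is an edge of $R$. It lies on no short cycle, so it is an edge of $B$.
\end{proof}

Fix such a graph $B$ and an edge $c_1c_2$ of $B$, and let $B^-:=B-c_1c_2$. By (B1), all degrees in $B$ are at least $100$. Also by (B1), the graph $B^-\times K_2$ is connected, since it misses only two edges of $B\times K_2$. Hence $B^-$ is connected and non-bipartite. Below, the symbol $\sim$ between vertices of $B$ always refers to $B$.

\begin{lemma}\label{lem:rigid}
Let $X\subseteq V(B)$ be non-empty, and let $\sigma\colon X\to V(B)$ have no fixed points. Suppose that every edge $cc'$ of $B^-[X]$ satisfies $\sigma(c)\sim\sigma(c')$, $\sigma(c)\sim c'$, or $c\sim\sigma(c')$. Then some vertex of $X$ has, in $B^-$, at least $99$ neighbors outside $X$.
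\end{lemma}

\begin{proof}
Property (B2) for $X\setminus\{c_1\}$ gives $|X|<k/10+1\leq k/2$. Property (B1) for $X\times V(K_2)$ then shows that at least $100|X|$ edges of $B$ leave $X$.
\end{proof}

\begin{corollary}\label{cor:rigid}
The identity is the only homomorphism $B^-\to B$. In particular, $B$ is a core.
\end{corollary}

\begin{proof}
Suppose that a homomorphism $\sigma\colon B^-\to B$ moves some vertex. Apply Lemma~\ref{lem:rigid} to the set of moved vertices. We get a vertex $c\neq\sigma(c)$ that has two fixed neighbors in $B^-$. They are common neighbors of $c$ and $\sigma(c)$, but $B$ is square-free.
\end{proof}

\subsection{Graphs over the skeleton}\label{sec:over}

Let $W$ be either $K_1^*$ or a connected loopless non-bipartite graph. Let $D$ be a digraph with at least one vertex. The graph $H(W,D)$ has two kinds of vertices:
\begin{itemize}
\item \emph{outer} vertices $(c,b,w)$, where $c,b\in V(B)$ are distinct and $w\in V(W)$;
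\item \emph{inner} vertices $(c,d)$, where $c\in V(B)$ and $d\in V(D)$.
\end{itemize}
Let $p(x)$ be the first coordinate of $x$, and call $F_c:=p^{-1}(c)$ the \emph{fiber} of $c$. An outer vertex $(c,b,w)$ \emph{points to} $c'$ if $c'$ is a common neighbor of $c$ and $b$. Since $B$ is square-free, it points to at most one vertex.

Edges join only fibers $F_c$ and $F_{c'}$ with $c\sim c'$. They are of the following types.
\begin{enumerate}[label=(E\arabic*)]
\item $(c,b,w)$ is adjacent to $(c',b',w')$ if $b\sim b'$ and $w\sim w'$.
\item A vertex of $F_c$ that points to $c'$ is adjacent to all of $F_{c'}$.
\item $(c,d)$ is adjacent to $(c',d)$ if $cc'\in E(B^-)$. Moreover, $(c_1,d)$ is adjacent to $(c_2,d')$ if $(d,d')$ is an arc of $D$.
\end{enumerate}

In this subsection, $H$ is any graph obtained from $H(W,D)$ by adding at most two \emph{extra} edges at each outer vertex. An extra edge must join an outer vertex $x$ to an inner vertex $x'$ with $p(x)\sim p(x')$. Thus $p\colon H\to B$ is a homomorphism, and every outer vertex has inner neighbors in at most three fibers.

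Let $P_c$ be the set of vertices that point to $c$. Every vertex of $P_c$ is adjacent to every vertex of $F_c$. Also $p(P_c)=N(c)$, because $(c',b,w)\in P_c$ for any two distinct neighbors $c',b$ of $c$. It follows that $H$ is connected. It contains a copy of $B^-$ for each $d\in V(D)$, so it is non-bipartite.

The purpose of the construction is the following map, which moves any vertex to any fiber.

\begin{lemma}\label{lem:move}
The map
\[
g(x,c,w):=\begin{cases} x&\text{if } p(x)=c,\\ (c,p(x),w)&\text{otherwise}\end{cases}
\]
is a homomorphism $H\times B\times W\to H$, and $g(x,c,w)\in F_c$.
\end{lemma}

\begin{proof}
Let $x\sim x'$, $c\sim c'$, and $w\sim w'$. Put $b:=p(x)$ and $b':=p(x')$, so $b\sim b'$. If $b=c$ and $b'=c'$, then the two images are $x$ and $x'$. If $b\neq c$ and $b'\neq c'$, then they are adjacent by (E1). If $b=c$ and $b'\neq c'$, then $(c',b',w')$ points to $c$, so it is adjacent to $x\in F_c$ by (E2). The last case is symmetric.
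\end{proof}

In the other direction, the outer vertices are of no use for mapping the skeleton into $H$.

\begin{lemma}\label{lem:section}
Every homomorphism $\varphi\colon B^-\to H$ has the form $c\mapsto(c,d)$ for some $d\in V(D)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:rigid}, $\varphi(c)\in F_c$ for all $c$. Let $X$ be the set of those $c$ for which $\varphi(c)$ is outer, and let $\sigma(c)$ be the second coordinate of $\varphi(c)$. The map $\sigma$ has no fixed points, and by (E1) and (E2) it satisfies the edge condition of Lemma~\ref{lem:rigid}. If $X\neq\emptyset$, the lemma gives an outer vertex with inner neighbors in $99$ fibers, which is impossible. So all values of $\varphi$ are inner. Since $B^-$ is connected, (E3) shows that they have the same second coordinate.
\end{proof}

Consequently, every endomorphism of $H$ acts on the inner vertices as $(c,d)\mapsto(c,\eta(d))$, where $\eta$ is an endomorphism of $D$. Next we determine all homomorphisms from powers of $H$ to the skeleton.

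\begin{lemma}\label{lem:unique}
For $s\geq1$, every homomorphism $\varphi\colon H^s\to B$ equals $p\circ\pi_i$ for some $i$.
\end{lemma}

\begin{proof}
First let $s=1$. By Corollary~\ref{cor:rigid}, $\varphi(c,d)=c$ for all inner vertices. Let $X$ be the set of those $c$ for which $\varphi$ is not constant on $F_c$. We must show that $X=\emptyset$.

Let $c\in X$. The vertices of $\varphi(P_c)$ are adjacent to all of $\varphi(F_c)$, which has at least two elements and contains $c$. So $\varphi(P_c)$ is a single vertex $\sigma(c)$, and $\sigma(c)\sim c$. In particular $\sigma(c)\neq c$.

Let $c'$ be a neighbor of $c$, and choose $x\in P_c\cap F_{c'}$. If $c'\in X$, then $\sigma(c)\sim\sigma(c')$, because $x$ is adjacent to the vertices of $P_{c'}$. If $c'\notin X$, then $c'=\varphi(x)=\sigma(c)$. Thus $\sigma$ satisfies the assumptions of Lemma~\ref{lem:rigid}, while every vertex of $X$ has at most one neighbor outside $X$. Hence $X=\emptyset$.

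Now let $s\geq2$. By the first case, $\varphi(x,\dots,x)=p(x)$. A tuple in $F_c^s$ is adjacent to $(x,\dots,x)$ for every $x\in P_c$. So its image is adjacent to all of $N(c)$, and therefore equals $c$. Define a homomorphism $\Phi\colon B^s\times(H^s\times W)\to B$ by
\[
\Phi(b_1,\dots,b_s,x_1,\dots,x_s,w):=\varphi\big(g(x_1,b_1,w),\dots,g(x_s,b_s,w)\big).
\]
We have just seen that $\Phi$ takes the value $c$ when $b_1=\dots=b_s=c$. The graph $H^s\times W$ is connected, and $B$ is strongly projective by Theorem~\ref{thm:squarefree}. So there is an $i$ such that $\Phi$ always takes the value $b_i$. Substituting $b_j:=p(x_j)$ for all $j$ gives $\varphi(x_1,\dots,x_s)=p(x_i)$.
\end{proof}

\subsection{Indecomposable non-projective cores}\label{sec:indec}

Let $D$ be a loopless digraph with at least one arc, and let $H:=H(K_1^*,D)$, without extra edges. We omit the coordinate $w$. Let $H_D$ be the core of $H$ and let $r\colon H\to H_D$ be a retraction. As $H$ is connected, loopless, and non-bipartite, $H_D$ is connected and non-trivial.

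By Lemma~\ref{lem:unique}, $r$ maps each fiber into itself. By Lemma~\ref{lem:section}, it acts on the inner vertices through an endomorphism $\eta$ of $D$. So $H_D$ has at least $|\eta(V(D))|\geq2$ vertices in each fiber.

\begin{lemma}\label{lem:indec}
The core $H_D$ is indecomposable and not projective.
\end{lemma}

\begin{proof}
The map $f(x,y):=r(g(x,p(y)))$ is an idempotent homomorphism $H_D^2\to H_D$. It is not $\pi_1$, because $f(x,y)$ lies in the fiber of $y$. It is not $\pi_2$, because $f(x,y)=x$ for distinct $x,y$ in one fiber. So $H_D$ is not projective.

Suppose that $H_D=H_1\times H_2$. The map
\[
(x,y)\mapsto p\big(\pi_1(r(x)),\pi_2(r(y))\big)
\]
is a homomorphism $H^2\to B$. By Lemma~\ref{lem:unique} and symmetry, we may assume that its value is always $p(x)$. This means that $p(x_1,x_2)$ does not depend on $x_2$.

Choose $x_1\in V(H_1)$, and let $F_c$ be the fiber that contains $\{x_1\}\times V(H_2)$. Take $u\in P_c$ and write $r(u)=(u_1,u_2)$. The vertex $u$ is adjacent to $(x_1,u_2)$, which is fixed by $r$. So $(u_1,u_2)\sim(x_1,u_2)$, and $u_2$ has a loop in $H_2$. Then $(y_1,y_2)\mapsto(y_1,u_2)$ is an endomorphism of the core $H_D$. It must be bijective, so $H_2\simeq K_1^*$.
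\end{proof}

We turn to the complexity of \Hom{H}, which is the same problem as \Hom{H_D}. The set $O$ in the next proof plays the role of a maximal autarky in satisfiability~\cite{Kullmann}.

\begin{lemma}\label{lem:upper}
In time $\Ohs(k^t)$ we can reduce an instance of \Hom{H} to one instance of \Hom{D} with a tree decomposition of width at most $t$.
\end{lemma}

\begin{proof}
We first search for a homomorphism $\beta\colon G\to B$, and reject if there is none. Let $H^\circ:=H(K_1^*,D^\circ)$, where $D^\circ$ is a single vertex with a loop. Its fibers have exactly $k$ vertices. Merging the inner vertices of each fiber gives a homomorphism $H\to H^\circ$.

A \emph{lift} is a homomorphism from a subgraph of $G$ to $H$ or $H^\circ$ that maps every vertex $v$ into the fiber of $\beta(v)$. If $\varphi\colon G\to H$ is any homomorphism, then $v\mapsto g(\varphi(v),\beta(v))$ is a lift. So it suffices to look for lifts.

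For a lift $\alpha\colon G\to H^\circ$, let $O(\alpha)$ be the set of vertices with outer images. If an edge $uv$ has $u\in O(\alpha)$ and $v\notin O(\alpha)$, then $\alpha(u)$ points to $\beta(v)$. Therefore:
\begin{itemize}
\item[$(\star)$] any lift of $G-O(\alpha)$, to $H$ or to $H^\circ$, together with the restriction of $\alpha$ to $O(\alpha)$, forms a lift of $G$.
\end{itemize}
In particular, the sets $O(\alpha)$ are closed under unions. The empty set is one of them, as $D^\circ$ has a loop. Let $O$ be the largest one. To test if $v\in O$, we search for a lift $G\to H^\circ$ with an outer image of $v$, using lists of size at most $k$. So we can compute $O$ in time $\Ohs(k^t)$.

We claim that $G$ has a lift to $H$ if and only if $G-O$ has a lift to $H$ that uses only inner vertices. The ``if'' part follows from $(\star)$. Conversely, compose a lift $G\to H$ with the map $H\to H^\circ$. By the maximality of $O$, all vertices outside $O$ have inner images.

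Finally, contract all edges of $G-O$ that $\beta$ maps to edges of $B^-$. Every other edge $uv$ of $G-O$ has, say, $\beta(u)=c_1$ and $\beta(v)=c_2$. Turn it into an arc, possibly a loop, from the class of $u$ to the class of $v$. By (E3), the lifts of $G-O$ that use only inner vertices correspond to the homomorphisms from the resulting digraph to $D$. Deletions and contractions do not increase the width of the decomposition.
\end{proof}

The second reduction below adapts the edge gadget of~\cite{OR}.

\begin{lemma}\label{lem:lower}
Both \Hom{D} and $k$-\textsc{Coloring} reduce to \Hom{H} in polynomial time. The reductions turn a tree or path decomposition of width $t$ into one of width $t+\Oh(1)$.
\end{lemma}

\begin{proof}
Let $G$ be an instance of \Hom{D}. We build a graph $G^*$, starting with the vertex set of $G$. For each vertex $v$, add a copy of $B^-$ and identify its vertex $c_1$ with $v$. For each arc $(u,v)$, add another copy of $B^-$, identify its vertex $c_1$ with $v$, and join its vertex $c_2$ to $u$.

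By Lemma~\ref{lem:section}, a homomorphism $G^*\to H$ maps each $v\in V(G)$ to a vertex $(c_1,\eta(v))$, and maps every copy attached to $v$ by $c\mapsto(c,\eta(v))$. By (E3), a map of this form is a homomorphism exactly when $\eta$ is a homomorphism $G\to D$.

Now let $G$ be an instance of $k$-\textsc{Coloring}, with color set $V(B)$. Choose $z_c\in F_c$ for each $c$. List the ordered pairs of distinct colors as $(b_1,b_1'),\dots,(b_s,b_s')$, where $s=k(k-1)$. Replace each edge $uv$ of $G$ by a copy of $H^s$, identifying $u$ with $(z_{b_1},\dots,z_{b_s})$ and $v$ with $(z_{b_1'},\dots,z_{b_s'})$. Call the result $G^*$.

If $\beta$ is a proper coloring of $G$, then $v\mapsto z_{\beta(v)}$ extends to each copy of $H^s$ by a suitable projection. Conversely, let $\varphi\colon G^*\to H$. By Lemma~\ref{lem:unique}, on each copy of $H^s$ the map $p\circ\varphi$ equals some $p\circ\pi_i$. So it gives the distinct colors $b_i$ and $b_i'$ to $u$ and $v$.

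Both constructions use gadgets of bounded size, which gives the bound on the width.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bounded} and~\ref{thm:universal}]
Theorem~\ref{thm:universal} follows from Lemmas~\ref{lem:indec}--\ref{lem:lower} and Theorem~\ref{thm:lampis}. For Theorem~\ref{thm:bounded}, let $D$ be the directed path on $\ell\geq2$ vertices. Its only endomorphism is the identity, so $|H_D|\geq k\ell$, and we get infinitely many cores. The problem \Hom{D} is solvable in polynomial time, so Lemma~\ref{lem:upper} gives (a). Lemma~\ref{lem:lower} and Theorem~\ref{thm:lampis} give (b).
\end{proof}

\subsection{Projective cores that are not truly projective}

We now choose $W$ so that the map $g$ cannot be used without its third argument. By a theorem of Erd\H{o}s~\cite{Erdos}, there is a graph with girth greater than $k^2$ and chromatic number greater than $k$. Let $W$ be a minimal subgraph of it with chromatic number greater than $k$. Then $W$ is a connected core.

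Let $D$ be a directed path with two vertices $d_x,d_x'$ for each outer vertex $x$, all of them distinct. (The set of outer vertices does not depend on $D$.) For each outer vertex $x$, choose two distinct neighbors $c',c''$ of $p(x)$ in $B^-$. Join $x$ by extra edges to its two \emph{markers} $(c',d_x)$ and $(c'',d_x')$. Let $H$ be the graph $H(W,D)$ with these extra edges.

Every outer vertex $x$ is the only common neighbor of its markers. Indeed, a common neighbor lies in the fiber of $x$, since $B$ is square-free. It is not inner, since $d_x\neq d_x'$. An outer common neighbor other than $x$ would have to point to both $c'$ and $c''$.

\begin{lemma}\label{lem:projective}
The graph $H$ is a projective core.
\end{lemma}

\begin{proof}
The path $D$ has only the identity endomorphism. So by Lemma~\ref{lem:section}, every endomorphism of $H$ fixes the inner vertices. It then fixes each outer vertex, because it fixes its markers. Hence $H$ is a core.

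Let $f\colon H^2\to H$ be an idempotent homomorphism. By Lemma~\ref{lem:unique} and symmetry, we may assume that $p(f(x,y))=p(x)$ for all $x,y$. By Theorem~\ref{thm:binary} it suffices to show that $f=\pi_1$.

Fix $d\in V(D)$. For $y\in V(H)$ and $c\in V(B)$ put
\[
\varphi_y(c):=f((c,d),y)\in F_c.
\]
Consider an edge $yy'$ of $H$, and identify the vertex set of $B\times K_2$ with $V(B)\times\{y,y'\}$. Then $(c,z)\mapsto\varphi_z(c)$ is a homomorphism $B^-\times K_2\to H$. Let $X$ be the set of vertices with outer images, and let $Q$ be its complement.

Call an edge of $B\times K_2$ \emph{irregular} if it lies over $c_1c_2$, or if its image is of type (E2) or is an extra edge. The neighbors of any vertex are mapped to distinct fibers. So each vertex of $X$ accounts for at most one irregular edge by pointing, and at most two by extra edges. Hence there are at most $3|X|+2\leq7k$ irregular edges. All edges between $X$ and $Q$ are irregular. If $|X|\leq k$, then (B1) gives $100|X|\leq3|X|+2$. Thus
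\begin{equation}\label{eq:gap}
X=\emptyset\qquad\text{or}\qquad |X|>k.
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{For some $y$, all values of $\varphi_y$ are inner.}

\smallskip\noindent\emph{Proof of Claim.}
Suppose not. Let $C$ be an odd cycle in $H$ with at most $k$ vertices; there is one in each copy of $B^-$. Consider the outer vertices of the form $\varphi_y(c)$ with $y\in V(C)$. Their last coordinates form a set of at most $k^2$ vertices of $W$, which induces a forest. Color this forest properly with colors $0$ and $1$, and give each of these outer vertices the color of its last coordinate.

Let $yy'$ be an edge of $C$, with $X$ and $Q$ as above. By \eqref{eq:gap}, $|Q|<k$. For $j\in\{0,1\}$, let $X_j$ consist of the vertices $(c,y)\in X$ whose image has color $j$ and the vertices $(c,y')\in X$ whose image has color $1-j$. Edges of type (E1) join vertices of different colors. So every edge between two of the sets $Q,X_0,X_1$ is irregular.

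By (B1), each of these three sets that has at most $k$ vertices has at most $0.07k$ vertices. This applies to $Q$ and to at least one of $X_0,X_1$. So some $X_j$ misses at most $0.14k$ vertices of $B\times K_2$. Hence more than half of the values of $\varphi_y$ have color $j$, and more than half of the values of $\varphi_{y'}$ have color $1-j$.

Assigning to each $y\in V(C)$ the majority color of $\varphi_y$ is therefore a proper $2$-coloring of an odd cycle, a contradiction.\hfill$\blacksquare$

\medskip
Let $y$ be as in the Claim, and let $y'\sim y$. For this edge $|X|\leq k$, so $X=\emptyset$ by \eqref{eq:gap}. As $B^-\times K_2$ is connected, all values of $\varphi_y$ and $\varphi_{y'}$ are inner vertices with the same second coordinate $d'$. As $H$ is connected, it follows that $\varphi_z(c)=(c,d')$ for all $z$ and $c$. Taking $z=(c,d)$ and using idempotence gives $d'=d$.

Since $d$ was arbitrary, $f(x,y)=x$ for all inner $x$ and all $y$. Finally, let $x$ be outer, let $y$ be arbitrary, and choose $y'\sim y$. For each marker $z$ of $x$, the vertex $f(x,y)$ is adjacent to $f(z,y')=z$. So $f(x,y)=x$.
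\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truly}]
The graph $H$ is a projective core by Lemma~\ref{lem:projective}. We have $W\not\to H$, because $H\to B$ and $W$ is not $k$-colorable. We have $H\not\to W$, because $H$ has an odd cycle of length at most $k$ and $W$ has none. So $W$ is a connected core incomparable with $H$.

By Lemma~\ref{lem:move}, $f(x,y,w):=g(x,p(y),w)$ is a homomorphism $H^2\times W\to H$, and $f(x,x,w)=x$. It is not $\pi_1$, because its value lies in the fiber of $y$. It is not $\pi_2$, because its value is $x$ when $x$ and $y$ lie in one fiber.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\OR{} also conjectured that the product of two incomparable connected indecomposable cores is a core~\cite[Conjecture~3]{OR}. Sufficient conditions for a product to be a core were given by Naserasr and Pujol~\cite{NP}. Our construction refutes this conjecture too.

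\begin{corollary}
There are two incomparable connected indecomposable cores whose product is not a core.
\end{corollary}

\begin{proof}
Let $D$ and $D'$ be the directed cycles of lengths $2$ and $3$. Take the cores $H_D$ and $H_{D'}$ from Section~\ref{sec:indec}, over the same skeleton. By Lemma~\ref{lem:section}, a homomorphism between them would induce one between $D$ and $D'$, so they are incomparable. Let $g$ and $r$ be the maps associated with $H_{D'}$. Then $(x,y)\mapsto(x,r(g(y,p(x))))$ is an endomorphism of $H_D\times H_{D'}$. It is not surjective, since its image contains only pairs whose entries lie over the same vertex of $B$.
\end{proof}

Under the pw-SETH we now know exactly when $\gamma(H)=|H|$, but the value of $\gamma(H)$ for a general non-projective core remains open. Theorem~\ref{thm:bounded} shows that it cannot be read off the sizes of the prime factors. By Theorem~\ref{thm:universal}, an answer would also determine every optimal base of a digraph that exceeds some absolute constant.

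A natural candidate is an analogue of the parameter in~\cite{GMOPRZ}. Consider a gadget with two terminals, in which some vertices may be precolored with vertices of the core $H$. It defines a relation on $V(H)$, consisting of the pairs of colors that the terminals can receive. Let $\kappa(H)$ be the largest $q$ for which some such relation is a $q$-colorable graph containing $K_q$. We can replace the edges of a $q$-\textsc{Coloring} instance by this gadget, and identify all precolored vertices with the corresponding vertices of one copy of $H$. Under the pw-SETH this gives $\gamma(H)\geq\kappa(H)$ whenever $\kappa(H)\geq3$, with equality for projective cores and for the graphs of Theorem~\ref{thm:bounded}. We do not know whether equality holds for every connected non-trivial core.

\end{document}
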